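# Optimal Priors for Unconstrained Large Covariance Matrices: A Bernstein–von Mises Theorem without Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior distribution of an unconstrained $p\times p$ normal covariance matrix when $p$ is proportional to the sample size $n$, and possibly larger. In this regime no estimator is consistent, and convergence rates cannot separate good priors from useless ones. We prove that a Bernstein–von Mises theorem nevertheless holds for the whole matrix. In the basis of the sample eigenvectors, the posterior approaches the sampling distribution of the true covariance matrix in Wasserstein distance. For orthogonally invariant priors on a class with bounded eigenvalues, this holds if and only if every neighborhood of every spectrum has prior mass $e^{-o(p^2)}$. The reference and shrinkage inverse-Wishart priors have the property, with no truncation needed when $\limsup p/n<1$, and no inverse-Wishart prior has it. As a consequence, one posterior attains, for every invariant Lipschitz loss, the minimax risk of a statistician who knows the population eigenvalues. We also show that its credible sets are calibrated and give a sampler that needs no Markov chain.

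**Key words:** Bernstein–von Mises theorem; Matrix Bingham distribution; Nonlinear shrinkage; Reference prior; Unconstrained covariance.

## 1 Introduction

A covariance matrix must be estimated before one can carry out principal component analysis, discriminant analysis or portfolio selection. In many applications the number of variables $p$ is comparable to the number of observations $n$, and there is no reason to assume sparsity or a band structure. We ask which prior should be used in this situation, and what its posterior means to a frequentist.

Lee and Lee (2018) compared priors by the expected distance between a posterior draw and the truth, which they called the P-risk. They found the Bayesian minimax rate $\min(p/n,1)$ under the squared spectral norm, and the rate $p^2/n$ under the squared Frobenius norm and Bregman divergences when $p\le\sqrt n$. For $p>n/2$, their spectral norm rate is attained by a point mass that ignores the data. A theory of priors for $p\asymp n$ therefore needs a finer criterion than a rate.

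Such a criterion is available for point estimation. Ledoit and Péché (2011) found the limiting optimal transformation of the sample eigenvalues under the Frobenius norm. Ledoit and Wolf (2012, 2021) constructed estimators attaining the optimum for this and several other losses. Donoho, Gavish and Johnstone (2018) treated many losses in the spiked model. Related results for matrix denoising are in Bun et al. (2016) and Pourkamali, Barbier and Macris (2024). These works give one shrinkage rule for each loss, and do not describe a posterior distribution.

On the Bayesian side, Yang and Berger (1994) and Berger, Sun and Song (2020) proposed priors that do not force the eigenvalues apart, and found large gains in simulations. Asymptotic theory for them has been limited. Kim et al. (2025) analyze the leading eigenvalues and eigenvectors in a spiked model, as Lee et al. (2024) do for the inverse-Wishart prior. The Bernstein–von Mises theorems of Gao and Zhou (2016), Silin (2017) and Sarkar et al. (2023) have Gaussian limits and require $p/n\to0$. Closest to this paper, Yekutieli et al. (2026) take as a benchmark the oracle posterior that knows the population eigenvalues. They show by simulation that the Bayes rules of a Pólya tree prior come close to the oracle rules.

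In this paper, we prove that the entire posterior merges with the oracle posterior when $p\asymp n$, and we characterize the invariant priors for which this happens. The common limit is the sampling distribution of $U^T\Sigma_0U$, where $U$ is the matrix of sample eigenvectors and $\Sigma_0$ is the true covariance matrix. Optimality for all invariant Lipschitz losses, exact asymptotic minimaxity and calibration of credible sets follow from this one statement. The main new tool is a stability theorem for the matrix Bingham distribution, which needs neither eigenvalue gaps nor weak coupling.

Section 2 introduces the model, the priors and the benchmark. Section 3 contains the main results, Section 4 treats computation, and Section 5 is a discussion. The proofs are in the Appendix.

## 2 Preliminaries

### 2.1 The Model and the Priors

We observe $\mathbf X_n=(X_1,\dots,X_n)$, where
$$X_1,\dots,X_n\mid\Sigma\overset{iid}{\sim}N_p(0,\Sigma),\qquad \gamma^{-1}\le p/n\le\gamma,\tag{1}$$
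for a fixed $\gamma\ge1$. Limits are taken as $n\to\infty$. Write
$$S=n^{-1}\sum_iX_iX_i^T=U\operatorname{diag}(\ell)U^T,\qquad \ell_1\ge\dots\ge\ell_p\ge0 .$$
We draw $U$ uniformly from the orthogonal matrices that satisfy this identity. This randomizes the signs of the columns and, if $p>n$, the basis of the null space.

Let $\lambda=\lambda(\Sigma)$ be the decreasing vector of eigenvalues of $\Sigma$, and let $\Lambda=\operatorname{diag}(\lambda)$. A prior is *invariant* if $\Sigma=O\Lambda O^T$, where $O$ is Haar distributed on the orthogonal group $O(p)$ and independent of $\lambda$. Our main examples, from Berger, Sun and Song (2020), have the Lebesgue densities
$$\pi(\Sigma)\propto\det(\Sigma)^{-a}\exp\Big(-\frac h2\operatorname{tr}\Sigma^{-1}\Big)\prod_{i<j}(\lambda_i-\lambda_j)^{-b},\tag{2}$$
with fixed $a,h\ge0$ and $b\in[0,1]$. The case $b=0$ has the inverse-Wishart form, and $b=1$ is the shrinkage inverse-Wishart prior. The reference prior of Yang and Berger (1994) is $(a,b,h)=(1,1,0)$. The density of the eigenvalues is (2) multiplied by the Jacobian $\prod_{i<j}(\lambda_i-\lambda_j)$.

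### 2.2 Matrix Norms and Notations

The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For $p\times p$ matrices and $p$-vectors, put
$$\|A\|_N=p^{-1/2}\|A\|_F,\qquad\|x\|_N=p^{-1/2}\|x\|_2,\qquad d_1(x,y)=p^{-1}\sum_i|x_i-y_i|\le\|x-y\|_N .$$
The Wasserstein distance $W$ between two laws on matrices is defined by $W^2=\inf\mathbb E\|A-A'\|_N^2$, the infimum being over couplings.

### 2.3 A Class of Covariance Matrices

Fix $0<\tau_1<\tau_2$. Let $\mathcal C=\mathcal C(\tau_1,\tau_2)$ be the class of covariance matrices with all eigenvalues in $[\tau_1,\tau_2]$, and let $\mathcal T=\{\lambda(\Sigma):\Sigma\in\mathcal C\}$. We assume $\Sigma_0\in\mathcal C$ and write $\lambda_0=\lambda(\Sigma_0)$. The positive constants $c$ and $C$ depend only on $\gamma,\tau_1,\tau_2$, except in Appendix D and the last part of Appendix E, where they may also depend on the prior parameters and on $\limsup p/n$.

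**Definition.** A sequence of priors $\pi=\pi_n$ is *thick at* a sequence $\lambda_0=\lambda_{0,n}\in\mathcal T$ if, for every $\epsilon>0$,
$$p^{-2}\log\pi\big(\|\lambda(\Sigma)-\lambda_0\|_N\le\epsilon\big)\longrightarrow0 .$$
It is *thick* if this holds uniformly over $\lambda_0\in\mathcal T$.

For example, let the unordered eigenvalues be i.i.d. from a fixed law with support $[\tau_1,\tau_2]$. The probability above is then at least $c_\epsilon^p$ for some $c_\epsilon>0$, so the prior is thick. The same holds if the law is drawn from a fixed hyperprior, such as a Dirichlet process or a Pólya tree, under which it has full support with positive probability.

### 2.4 Decision Theoretic Benchmark

The *oracle prior* $\pi_\lambda$ is the law of $O\Lambda O^T$ with $\lambda$ fixed and $O$ Haar distributed. Its Bayes rules are the best orthogonally equivariant rules; see Yekutieli et al. (2026). We compare three distributions.

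- $Q_{\lambda_0}$ is the sampling distribution of $U^T\Sigma_0U$. It depends on $\Sigma_0$ only through $\lambda_0$.
- $Q^\pi_\ell$ is the posterior distribution of $U^T\Sigma U$ under an invariant prior $\pi$. It depends on the data only through $\ell$.
- $Q_\ell^{\lambda_0}$ is the same distribution under the oracle prior $\pi_{\lambda_0}$.

The stated dependences are verified in Appendix A. The *P-risk* under the squared Frobenius norm is $\mathbb E_{\Sigma_0}\mathbb E^\pi(\|\Sigma-\Sigma_0\|_N^2\mid\mathbf X_n)$.

## 3 Optimal Priors under Various Matrix Loss Functions

### 3.1 Bernstein–von Mises Theorem

The classical Bernstein–von Mises theorem matches the posterior law of $\theta-\hat\theta$ with the sampling law of $\theta_0-\hat\theta$. In our main theorem, centering at an estimator is replaced by rotating to the sample eigenbasis.

**Theorem 3.1.** *Consider the model (1) and invariant priors $\pi=\pi_n$ on $\mathcal C$. The following are equivalent.*

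*(a) $\pi$ is thick.*

*(b) $\sup_{\Sigma_0\in\mathcal C}\mathbb E_{\Sigma_0}W^2(Q_\ell^\pi,Q_{\lambda_0})\to0$.*

*(c) $\sup_{\Sigma_0\in\mathcal C}\mathbb E_{\Sigma_0}W^2\big(\pi(\cdot\mid\mathbf X_n),\pi_{\lambda_0}(\cdot\mid\mathbf X_n)\big)\to0$.*

*(d) $\sup_{\Sigma_0\in\mathcal C}\mathbb E_{\Sigma_0}\mathbb E^\pi(\|\lambda(\Sigma)-\lambda_0\|_N^2\mid\mathbf X_n)\to0$.*

*The implications (c) $\Rightarrow$ (d) $\Rightarrow$ (a) hold for all priors on $\mathcal C$, invariant or not.*

**Remark.** The limit $Q_{\lambda_0}$ does not degenerate. By Theorem 3.5, its spread stays bounded away from zero whenever the spread of the true eigenvalues does. Total variation cannot replace $W$, since $Q_{\lambda_0}$ is supported on the matrices with spectrum exactly $\lambda_0$.

Sufficiency follows from a deterministic statement. Let $\bar\ell(\lambda)$ have the coordinates $(\mathbb E\sqrt{\ell_i})^2$, computed under (1) with $\lambda(\Sigma)=\lambda$.

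**Theorem 3.2.** *Let $\pi$ be invariant priors on $\mathcal C$ that are thick at $\lambda_0$, and let $\delta_n\to0$. Then $W(Q_\ell^\pi,Q_{\lambda_0})\to0$ uniformly over the decreasing nonnegative vectors $\ell$ with $d_1(\ell,\bar\ell(\lambda_0))\le\delta_n$.*

**Remark.** The limit of the posterior is thus unchanged for non-normal data $X_i=\Sigma_0^{1/2}Z_i$, where the entries of the $Z_i$ are i.i.d. from a fixed law with mean zero, variance one and a finite fourth moment. Indeed, along subsequences the sample spectral distribution has the same limit as for normal data (Silverstein, 1995). Its mean converges by Chebyshev's inequality. Hence $d_1(\ell,\bar\ell(\lambda_0))\to0$ in probability.

### 3.2 Reference and Inverse-Wishart Priors

**Theorem 3.3.** *Consider the model (1).*

*(i) The prior (2), truncated to $\mathcal C$, is thick if and only if $b=1$.*

*(ii) If $b=1$ and $\limsup p/n<1$, the untruncated prior (2) satisfies (b)–(d). This includes the reference prior.*

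*(iii) No sequence of inverse-Wishart priors with nonrandom hyperparameters satisfies (c).*

*(iv) Fix $K>0$. No sequence of priors on $\mathcal C$ with density at most $e^{Kp^2}$ relative to the uniform distribution on $\mathcal C$ satisfies (c).*

Within the family (2), therefore, the repulsion between eigenvalues caused by the Jacobian has to be cancelled completely. Once it is cancelled, the marginal law assigned to the eigenvalues has no effect to first order, and no hierarchical layer is needed to learn it.

### 3.3 Minimax Risk under Invariant Loss Functions

Let $O(p)$ act on an arbitrary action space. Consider measurable losses $L\ge0$ such that, for all actions $t$, all $O\in O(p)$ and all $\Sigma,\Sigma'\in\mathcal C$,
$$L(Ot,O\Sigma O^T)=L(t,\Sigma),\qquad|L(t,\Sigma)-L(t,\Sigma')|\le K\|\Sigma-\Sigma'\|_N.\tag{3}$$
With actions in $\mathcal C$, examples include:

- $p^{-1}$ times the Bregman divergence generated by $\operatorname{tr}\varphi(\Sigma)$, in either order, for any convex $\varphi\in C^2$;
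- $p^{-1}$ times the $q$th power of the Schatten $q$-norm of the error, for $1\le q<\infty$, for either $\Sigma$ or $\Sigma^{-1}$.

For the squared Frobenius norm and Stein's loss, the restriction on the actions is immaterial, because all the Bayes actions involved lie in $\mathcal C$. Convexity of $L$ is not required. Define
$$R_L^*(\lambda)=\inf_\delta\sup_{\Sigma:\,\lambda(\Sigma)=\lambda}\mathbb E_\Sigma L(\delta,\Sigma),\qquad r_L(\lambda)=\inf_t\int L(t,M)\,Q_\lambda(dM).$$
The first infimum is over all decision rules, including those that use $\lambda$. We take the Bayes rule in the form $\delta_\pi=U\,t(\ell)$, where $t(\ell)$ is a measurable minimizer of $\int L(t,M)Q_\ell^\pi(dM)$. Minimization up to a uniform $o(1)$ is enough.

**Theorem 3.4.** *Let $\pi$ be thick invariant priors on $\mathcal C$. Uniformly over $\Sigma_0\in\mathcal C$ and over the losses satisfying (3) with a given $K$,*
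$$\mathbb E_{\Sigma_0}L(\delta_\pi,\Sigma_0)=R_L^*(\lambda_0)+o(1)=r_L(\lambda_0)+o(1).$$
*Hence, simultaneously for all orthogonally invariant classes $\mathcal C^*\subset\mathcal C$,*
$$\sup_{\Sigma_0\in\mathcal C^*}\mathbb E_{\Sigma_0}L(\delta_\pi,\Sigma_0)=\inf_\delta\sup_{\Sigma_0\in\mathcal C^*}\mathbb E_{\Sigma_0}L(\delta,\Sigma_0)+o(1).$$
*For the squared Frobenius norm and Stein's loss, both divided by $p$, the same holds for the priors of Theorem 3.3(ii).*

In particular, the Yang–Berger estimator $\{\mathbb E^\pi(\Sigma^{-1}\mid\mathbf X_n)\}^{-1}$ is asymptotically optimal under Stein's loss among all orthogonally equivariant estimators, at every $\Sigma_0\in\mathcal C$.

### 3.4 P-risk and Credible Sets under Frobenius Norm

Let $\bar M_\lambda$ be the mean of $Q_\lambda$, which is a diagonal matrix, and put
$$r(\lambda)=\int\|M-\bar M_\lambda\|_N^2\,Q_\lambda(dM)=\|\lambda\|_N^2-\|\bar M_\lambda\|_N^2 .$$
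Let $\operatorname{var}(\lambda)$ be the empirical variance of the coordinates of $\lambda$. Write $\operatorname{Dg}(M)$ for the diagonal part of $M$. The matrix $\Sigma^{or}=U\operatorname{Dg}(U^T\Sigma_0U)U^T$ is the closest to $\Sigma_0$ among those diagonalized by $U$. It is the unobservable target of nonlinear shrinkage.

**Theorem 3.5.** *We have $c\operatorname{var}(\lambda)-o(1)\le r(\lambda)\le\operatorname{var}(\lambda)$ uniformly on $\mathcal T$. Let $\pi$ be invariant priors satisfying (b), with posterior mean $\hat\Sigma$, and fix $\alpha\in(0,1)$. Uniformly over $\Sigma_0\in\mathcal C$, the following hold.*

*(i) $\mathbb E_{\Sigma_0}\|\hat\Sigma-\Sigma^{or}\|_N^2\to0$ and $\mathbb E_{\Sigma_0}\|\hat\Sigma-\Sigma_0\|_N^2=r(\lambda_0)+o(1)$.*

*(ii) The P-risk is $2r(\lambda_0)+o(1)$.*

*(iii) Let $\hat\rho_\alpha$ be the radius of the $1-\alpha$ credible ball for $\|\cdot\|_N$ centered at $\hat\Sigma$. Then $\hat\rho_\alpha$ and $\|\hat\Sigma-\Sigma_0\|_N$ both equal $r(\lambda_0)^{1/2}+o_P(1)$. Thus, for every $\epsilon>0$, the ball of radius $\hat\rho_\alpha+\epsilon$ has coverage tending to one.*

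*(iv) Restrict to $\operatorname{var}(\lambda_0)\ge\epsilon>0$. Let $u,w$ be independent uniform unit vectors, independent of the data. The equal-tailed $1-\alpha$ credible interval for $u^T\Sigma w$ contains $u^T\Sigma_0w$ with probability tending to $1-\alpha$. The probability is over the data and the directions.*

**Remark.** The P-risk is the squared error of the posterior mean plus the posterior spread. A prior can lower it by understating the uncertainty, as a point mass does. If the expected spread is required to be at least the expected squared error, Theorem 3.4 shows that the P-risk is at least $2r(\lambda_0)-o(1)$ at some matrix with spectrum $\lambda_0$. Thick invariant priors attain this bound, with the exact constant, at every spectrum.

## 4 Posterior Computation

The posteriors above are usually simulated by Gibbs samplers on $O(p)$. Their limit can be simulated directly. Take an estimator $\hat\lambda\in\mathcal T$ of the spectrum. Draw $n$ new observations from $N_p(0,\hat\Lambda)$, compute their eigenvector matrix $V^*$ as in Section 2.1, and return
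$$\Sigma^*=UV^{*T}\hat\Lambda V^*U^T .$$
Each draw costs one eigendecomposition and a few matrix products. Lopes, Blandino and Aue (2019) use this kind of resampling for spectral statistics.

**Corollary 4.1.** *If $\|\hat\lambda-\lambda_0\|_N\to0$ in probability and $\pi$ satisfies (b), then the distance $W$ between the conditional law of $\Sigma^*$ and $\pi(\cdot\mid\mathbf X_n)$ tends to zero in probability.*

Consistent estimators of the spectrum are given by Ledoit and Wolf (2015) and Kong and Valiant (2017).

## 5 Discussion

When $p\asymp n$, the population spectrum can be learned although the eigenvectors cannot. We have shown that a thick invariant prior learns the former and represents the remaining uncertainty about the latter correctly. This gives a criterion for prior selection in the regime where rates give none.

The results have four limitations. The true eigenvalues are bounded above and below. The priors are truncated unless $\limsup p/n<1$. The spectral norm does not satisfy (3), so nothing is claimed about individual extreme eigenvalues. Finally, the error in Theorem 3.1 has no explicit rate, because Lemma A.2 uses compactness. Extensions to unbounded spectra, and to $p/n\to0$ at the finer scale $\sqrt{p/n}$, are left open.

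## Appendix A. Basic Properties of the Model

We use the following known results.

**(F1)** A 1-Lipschitz function $f$ of a standard normal vector $Z$ satisfies $\operatorname{Var}f\le1$ and $\mathbb P(f>\mathbb Ef+t)\le e^{-t^2/2}$. A law with relative entropy $K$ with respect to that of $Z$ can be coupled with it so that $\mathbb E\|Z-Z'\|_2^2\le2K$ (Talagrand, 1996).

**(F2)** For $k\ge3$, a law on $SO(k)$ with relative entropy $K$ with respect to Haar measure can be coupled with it so that $\mathbb E\|g-g'\|_F^2\le8K/(k-2)$. This follows from the Ricci curvature $(k-2)/4$ (Anderson, Guionnet and Zeitouni, 2010, Appendix F), the Bakry–Émery criterion, and Otto and Villani (2000).

**(F3)** For $n\times p$ matrices, $\|(A^TA)^{1/2}-(B^TB)^{1/2}\|_F\le\sqrt2\|A-B\|_F$ (Araki and Yamagami, 1981). By Mirsky's inequality, the vectors of ordered singular values differ by at most $\|A-B\|_F$ in Euclidean norm. The same is true of the ordered eigenvalues of symmetric matrices.

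**(F4)** A standard normal $n\times p$ matrix $Z$ has $\mathbb E\|Z\|\le\sqrt n+\sqrt p$. If $p\le n$, its smallest singular value has mean at least $\sqrt n-\sqrt p$ (Davidson and Szarek, 2001).

**(F5)** If $p/n\to y$ and the empirical law of $\lambda\in\mathcal T$ converges to $H$, then that of $\ell$ converges in probability to a law $F_{y,H}$ (Silverstein, 1995). The $k$th moment of $F_{y,H}$ equals the $k$th moment of $H$ plus a polynomial in $y$ and the lower moments of $H$ (Yin, 1986).

Let $dV$ denote Haar probability measure on $O(p)$. Define
$$H_{\ell,\lambda}(V)=\frac n2\sum_i\ell_i(V^T\Lambda^{-1}V)_{ii},\qquad m_\lambda(\ell)=\det(\Lambda)^{-n/2}\int e^{-H_{\ell,\lambda}(V)}dV .$$
Let $\mu_{\ell,\lambda}(dV)\propto e^{-H_{\ell,\lambda}(V)}dV$. This is the matrix Bingham distribution; see Hoff (2009). It is invariant under sign changes of the columns of $V$.

Write $P_\lambda$ for the model with $\Sigma=\Lambda$. When $\Sigma=I_p$, the matrix $U$ is Haar distributed and independent of $\ell$. Multiplying by the likelihood ratio gives two facts under $P_\lambda$:

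- $\ell$ has density $m_\lambda$ with respect to a $\sigma$-finite measure $\rho$ that does not depend on $\lambda$;
- given $\ell$, the matrix $U$ has law $\mu_{\ell,\lambda}$.

Let $\mu_\lambda=\int\mu_{\ell,\lambda}P_\lambda(d\ell)$. If $\Sigma_0=O\Lambda_0O^T$, the pair $(\ell,O^TU)$ has the law of $(\ell,U)$ under $P_{\lambda_0}$. Hence $Q_\lambda$ is the law of $V^T\Lambda V$ with $V\sim\mu_\lambda$.

For an invariant prior, put $V=O^TU$ in Bayes' formula. The posterior of $\lambda$ is proportional to $m_\lambda(\ell)\pi(d\lambda)$. Given $\lambda$, we have $U^T\Sigma U=V^T\Lambda V$ with $V\sim\mu_{\ell,\lambda}$. In particular,
$$\text{the sampling law of }U^T\Sigma_0U\text{ given }\ell\text{ is }Q_\ell^{\lambda_0}.\tag{4}$$

The diagonal entries of $V^T\Lambda^{-1}V$ and $V\operatorname{diag}(\ell)V^T$ are bounded by $1/\tau_1$ and $\ell_1$, respectively. Therefore, for $\lambda,\lambda'\in\mathcal T$,
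$$\sup_V|H_{\ell,\lambda}-H_{\ell',\lambda'}|+|\log m_\lambda(\ell)-\log m_{\lambda'}(\ell')|\le Cp^2\{d_1(\ell,\ell')+(1+\ell_1)d_1(\lambda,\lambda')\}.\tag{5}$$

Put $s_i=\sqrt{\ell_i}$ and $\bar s=\mathbb E_\lambda s$, so that $\bar\ell_i=\bar s_i^2$.

**Lemma A.1.** *The following hold uniformly on $\mathcal T$.*

*(i) $\bar s_1\le C$, $\ \mathbb E_\lambda\|s-\bar s\|_2^2\le C$ and $\mathbb E_\lambda d_1(\ell,\bar\ell)\le Cp^{-1/2}$.*

*(ii) For some constant $C_0$, the set $B_0(\lambda)=\{\ell:\ell_1\le C_0,\ d_1(\ell,\bar\ell(\lambda))\le C_0p^{-1/2}\}$ has $P_\lambda$-probability at least $1/2$.*

*(iii) For every $\epsilon>0$ there is $c_\epsilon>0$ such that $P_\lambda(d_1(\ell,\bar\ell)>\epsilon)\le e^{-c_\epsilon p^2}$ for large $n$.*

*(iv) $d_1(\bar\ell(\lambda),\bar\ell(\lambda'))\le C\|\lambda-\lambda'\|_N$.*

*Proof.* The vector $s$ consists of the singular values of $Z\Lambda^{1/2}/\sqrt n$, padded with zeros. By (F3), it is a $\sqrt{\tau_2/n}$-Lipschitz function of $Z$. Also
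$$d_1(\ell,\bar\ell)\le\|s-\bar s\|_N\big(2\|\bar s\|_N+\|s-\bar s\|_N\big).$$
Now (F1) and (F4) give (i), and Markov's inequality gives (ii). For (iii), apply (F1) to $\|s-\bar s\|_N$, which is $\sqrt{\tau_2/(np)}$-Lipschitz. For (iv), use the same $Z$ for both spectra. Then $\|s-s'\|_N\le Cn^{-1/2}\|Z\|\,\|\lambda-\lambda'\|_N$, and we take expectations. ∎

**Lemma A.2.** *For every $\epsilon>0$ there is $\epsilon'>0$ such that, for large $n$, $\|\lambda-\lambda'\|_N\ge\epsilon$ implies $d_1(\bar\ell(\lambda),\bar\ell(\lambda'))\ge\epsilon'$.*

*Proof.* Otherwise there is a subsequence along which $p/n\to y$, the empirical laws of $\lambda$ and $\lambda'$ converge to some $H\ne H'$, and $d_1(\bar\ell(\lambda),\bar\ell(\lambda'))\to0$. Lemma A.1(i) and (F5) give $F_{y,H}=F_{y,H'}$. By induction, $H$ and $H'$ have the same moments. Both are supported on $[\tau_1,\tau_2]$, so they coincide, a contradiction. ∎

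## Appendix B. Stability of the Matrix Bingham Distribution

**Proposition B.1.** *Let $\lambda,\lambda'\in\mathcal T$, and let $\ell'$ be decreasing and nonnegative. Then*
$$W^2(\mu_{\ell',\lambda'},\mu_\lambda)\le C\delta^{1/5},\qquad\delta=d_1(\ell',\bar\ell(\lambda))+d_1(\lambda',\lambda)+p^{-1/2}.$$

Individual eigenvectors are unstable under perturbation, so we group them into blocks. Lemma B.2 couples two laws up to rotations within blocks. Lemma B.3 shows that these rotations hardly change a Bingham law.

Fix $\lambda$ and $\eta\in(0,1/2]$. Averaging over $\theta\in[0,\eta)$ shows that there is a grid $\theta+\eta\mathbb Z$ with at most $2\eta p$ of the numbers $\bar s_i$ within distance $\eta^2$ of it. Group the indices $i$ according to the half-open grid interval that contains $\bar s_i$. This gives at most $C/\eta$ nonempty blocks $J$ of consecutive indices, with sizes $k_J$. On each block, $\bar\ell_i$ varies by at most $C\eta$.

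Let $G=\prod_JO(k_J)$ be the corresponding block diagonal subgroup. For a law $\nu$ on $O(p)$, let $\nu^G$ be the law of $Vg$, where $V\sim\nu$ and $g$ is an independent Haar element of $G$.

**Lemma B.2.** *If a probability measure $\nu$ satisfies $\nu\le e^{\epsilon p^2}\mu_\lambda$ with $\epsilon\ge1/p$, then $W^2(\nu^G,\mu_\lambda^G)\le C(\eta+\epsilon\eta^{-4})$.*

*Proof.* Generate $(Z,U)$ under $P_\lambda$, with data matrix $Z\Lambda^{1/2}$. Let $(Z',U')$ have the law of $(Z,U)$ reweighted by $(d\nu/d\mu_\lambda)(U)$. Then $U'\sim\nu$, and $U'$ is an ordered eigenvector matrix for the data $Z'\Lambda^{1/2}$. The density of $Z'$ relative to $Z$ is at most $e^{\epsilon p^2}$. By (F1), the two pairs can be coupled so that $\mathbb E\|Z-Z'\|_F^2\le2\epsilon p^2$.

Let $A=U\operatorname{diag}(s)U^T$ and $A'=U'\operatorname{diag}(s')U'^T$ be the square roots of the two sample covariance matrices. By (F3),
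$$\mathbb E\|A-A'\|_F^2\le C\epsilon p,\qquad\|s-s'\|_2\le\|A-A'\|_F .$$
Put $D=\operatorname{diag}(\bar s)$ and $R=U^TU'$. The triangle inequality gives
$$\|DR-RD\|_F=\|UDU^T-U'DU'^T\|_F\le2\|s-\bar s\|_2+2\|A-A'\|_F .$$
Together with Lemma A.1(i), this yields
$$\mathbb E\sum_{i,j}(\bar s_i-\bar s_j)^2R_{ij}^2\le C\epsilon p .$$

Write $i\not\sim j$ if $i$ and $j$ lie in different blocks. In that case $|\bar s_i-\bar s_j|\ge\eta^2$, unless $i$ is one of the at most $2\eta p$ exceptional indices. The rows of $R$ are unit vectors, so
$$\mathbb E\sum_{i\not\sim j}R_{ij}^2\le2\eta p+C\epsilon p\,\eta^{-4}.$$

Let $g_J$ be an orthogonal polar factor of the diagonal block $R_{JJ}$. The singular values of $R_{JJ}$ lie in $[0,1]$, so $\operatorname{tr}(g_J^TR_{JJ})\ge\|R_{JJ}\|_F^2$. With $g=\bigoplus_Jg_J\in G$,
$$\|U'-Ug\|_F^2=2p-2\sum_J\operatorname{tr}(g_J^TR_{JJ})\le2\sum_{i\not\sim j}R_{ij}^2 .$$
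Finally, multiply $U'$ and $Ug$ on the right by one independent Haar element of $G$. This preserves their distance and gives the laws $\nu^G$ and $\mu_\lambda^G$. ∎

**Lemma B.3.** *Suppose $\eta^2p\ge3$. For $\lambda'\in\mathcal T$ and decreasing nonnegative $\ell'$,*
$$W^2(\mu_{\ell',\lambda'},\mu_{\ell',\lambda'}^G)\le C\{\eta+\eta^{-2}d_1(\ell',\bar\ell(\lambda))\}.$$
*Consequently, $W^2(\mu_\lambda,\mu_\lambda^G)\le C(\eta+\eta^{-2}p^{-1/2})$.*

*Proof.* Let $V\sim\mu_{\ell',\lambda'}$, and put $K=V^T\Lambda'^{-1}V$ and $\omega_i=\mathbb EK_{ii}\in[0,1/\tau_1]$.

We first show that $\omega_i$ is nondecreasing, by a swapping argument similar to that of Sheena and Takemura (1992). For $i<j$, exchanging columns $i$ and $j$ of $V$ preserves Haar measure. It changes the sign of $K_{jj}-K_{ii}$ and adds $\frac n2(\ell_i'-\ell_j')(K_{jj}-K_{ii})$ to $H_{\ell',\lambda'}$. Hence
$$\omega_j-\omega_i=\tfrac12\,\mathbb E\Big[(K_{jj}-K_{ii})\big(1-e^{-\frac n2(\ell_i'-\ell_j')(K_{jj}-K_{ii})}\big)\Big]\ge0 .$$
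Let $o_J=\max_{i\in J}\omega_i-\min_{i\in J}\omega_i$. Since the blocks are consecutive,
$$\sum_Jo_J\le1/\tau_1.\tag{6}$$

Write $V=V_0g$, where $V_0$ is a measurable representative of the coset $VG$ and $g\in G$. Put $K^0=V_0^T\Lambda'^{-1}V_0$. Given $V_0$, the components $g_J$ are independent, with laws
$$\kappa_J(dg_J)\propto e^{-H_J(g_J)}dg_J,\qquad H_J(g_J)=\frac n2\sum_{i\in J}\ell_i'\,(g_J^TK^0_{JJ}g_J)_{ii}.$$
Replacing every $\kappa_J$ by Haar measure produces $\mu_{\ell',\lambda'}^G$. It therefore suffices to couple each $\kappa_J$ with Haar measure, and to add up the squared Frobenius costs.

A block with $k_J<\eta^2p$ costs at most $4k_J$. All such blocks together cost at most $C\eta p$.

Consider a block with $k_J\ge\eta^2p$. By Jensen's inequality, the relative entropy $\mathcal E_J$ of $\kappa_J$ with respect to Haar measure satisfies
$$\mathcal E_J\le\int H_J\,dg_J-\int H_J\,d\kappa_J .$$
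The first integral is $\frac n2\big(\sum_{i\in J}\ell_i'\big)\operatorname{tr}(K^0_{JJ})/k_J$, and $\operatorname{tr}K_{JJ}^0=\operatorname{tr}K_{JJ}$. Let $\bar\omega_J$ be the average of $\omega_i$ over $J$, and fix $j\in J$. Taking expectations over $V_0$, and using $\sum_{i\in J}(\bar\omega_J-\omega_i)=0$, we get
$$\mathbb E\,\mathcal E_J\le\frac n2\sum_{i\in J}(\ell_i'-\bar\ell_j)(\bar\omega_J-\omega_i)\le\frac n2\,o_J\{C\eta k_J+p\,d_1(\ell',\bar\ell)\}.$$
Changing the sign of one column is an isometry that preserves $\kappa_J$ and exchanges the two components of $O(k_J)$. Thus (F2) can be applied on each component, and the block costs at most $24\,\mathcal E_J/k_J$. By (6), the large blocks together cost at most $Cn\{\eta+\eta^{-2}d_1(\ell',\bar\ell)\}$ in expectation. Division by $p$ proves the first claim.

The second claim follows by taking $\lambda'=\lambda$, averaging over $\ell'\sim P_\lambda$, and using Lemma A.1(i). ∎

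*Proof of Proposition B.1.* Put $\eta=\delta^{1/5}$. Since $W^2\le4$, we may assume $\eta\le1/2$. Then $p\ge2^{10}$ and $\eta^2p\ge p^{4/5}\ge3$.

For every $\ell\in B_0(\lambda)$, the bound (5) gives $\mu_{\ell',\lambda'}\le e^{C\delta p^2}\mu_{\ell,\lambda}$. Integrating over $B_0(\lambda)$ and enlarging $C$, we obtain $\mu_{\ell',\lambda'}\le e^{C\delta p^2}\mu_\lambda$. Now apply Lemmas B.3, B.2 and B.3 to the three steps
$$\mu_{\ell',\lambda'}\ \to\ \mu_{\ell',\lambda'}^G\ \to\ \mu_\lambda^G\ \to\ \mu_\lambda .$$
Each squared distance is at most $C(\eta+\delta\eta^{-4})=2C\delta^{1/5}$. ∎

## Appendix C. Proof of Theorems 3.1 and 3.2

*Proof of Theorem 3.2.* We first prove consistency for the spectrum, by the prior mass and testing method of Schwartz (1965) at the scale $p^2$.

We may assume $\delta_n\ge C_0p^{-1/2}$. Let $B$ be the set of vectors $\ell$ in the theorem, so that $B\supset B_0(\lambda_0)$. By (5), for every $\lambda\in\mathcal T$, the function $\log m_\lambda$ varies by at most $C\delta_np^2$ on $B$. In particular $0<\rho(B)<\infty$, and
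$$|\log\{m_\lambda(\ell)\rho(B)\}-\log P_\lambda(B)|\le C\delta_np^2\qquad(\ell\in B).$$
Fix $\epsilon>0$ and let $F=\{\lambda:\|\lambda-\lambda_0\|_N>\epsilon\}$. For $\ell\in B$,
$$\pi(F\mid\ell)\le e^{C\delta_np^2}\,\frac{\sup_{\lambda\in F}P_\lambda(B)}{\int P_\lambda(B)\,\pi(d\lambda)} .$$
By Lemmas A.2 and A.1(iii), the numerator is at most $e^{-c'p^2}$ for large $n$, where $c'>0$ depends on $\epsilon$. If $\|\lambda-\lambda_0\|_N\le\zeta$, then (5) gives
$$P_\lambda(B)\ge P_\lambda(B_0(\lambda_0))\ge\tfrac12e^{-C\zeta p^2}.$$
By thickness, the denominator is at least $e^{-C\zeta p^2-o(p^2)}$. Choosing $\zeta$ small shows that $\sup_{\ell\in B}\pi(F\mid\ell)\to0$.

For orthogonal $V$ and $V'$,
$$\|V^T\Lambda V-V'^T\Lambda_0V'\|_N\le\|\lambda-\lambda_0\|_N+2\tau_2\|V-V'\|_N.\tag{7}$$
Draw $\lambda$ from the posterior, and couple $V\sim\mu_{\ell,\lambda}$ with $V'\sim\mu_{\lambda_0}$ by Proposition B.1. This gives
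$$W^2(Q_\ell^\pi,Q_{\lambda_0})\le C\,\mathbb E^\pi\big[(\delta_n+\|\lambda-\lambda_0\|_N+p^{-1/2})^{1/5}\mid\ell\big],$$
which tends to zero uniformly on $B$. ∎

*Proof of Theorem 3.1.* To prove (a) $\Rightarrow$ (b), take an arbitrary sequence $\Sigma_0\in\mathcal C$ and apply Theorem 3.2 with $\delta_n=p^{-1/4}$. By Lemma A.1(i), $\ell\in B$ with probability tending to one. Since $W$ is bounded, (b) follows.

The oracle prior is thick at $\lambda_0$, so the same argument gives
$$\sup_{\Sigma_0\in\mathcal C}\mathbb E_{\Sigma_0}W^2(Q_\ell^{\lambda_0},Q_{\lambda_0})\to0.\tag{8}$$
Conjugation by $U$ is an isometry, so (b) and (c) are equivalent. The implication (c) $\Rightarrow$ (d) follows from (F3), for any prior.

Now let $\pi$ be any priors on $\mathcal C$ satisfying (d). Put $q(\lambda_0,\epsilon)=\pi(\|\lambda(\Sigma)-\lambda_0\|_N\le\epsilon)$ and fix $\epsilon\in(0,1)$. We claim that for large $n$ and all $\lambda_0\in\mathcal T$,
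$$q(\lambda_0,\epsilon)\ge e^{-C(\epsilon^2p^2+1)}q(\lambda_0,2\epsilon).\tag{9}$$

Assume $q(\lambda_0,2\epsilon)>0$, and draw $\Sigma=O\Lambda O^T$ from $\pi$ conditioned on $\|\lambda-\lambda_0\|_N\le2\epsilon$. Let $P'$ be the marginal law of data generated from $\Sigma$. Let $P''$ be that of data generated from $O\Lambda_0O^T$. By convexity of relative entropy and its formula for normal laws,
$$KL(P''\|P')\le C\epsilon^2p^2 .$$
Let $A$ be the event that the posterior gives mass at least $1/2$ to $\{\|\lambda-\lambda_0\|_N\le\epsilon\}$. By the uniformity in (d), $P''(A)\ge1/2$ for large $n$. The data processing inequality gives
$$KL(P''\|P')\ge P''(A)\log\{1/P'(A)\}-\log2,$$
so $P'(A)\ge e^{-C(\epsilon^2p^2+1)}$. The prior probability of a set is the prior predictive mean of its posterior probability. Hence $q(\lambda_0,\epsilon)\ge\frac12q(\lambda_0,2\epsilon)P'(A)$, which proves (9).

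The convex set $\mathcal T$ is covered by $(C/\epsilon)^p$ balls of radius $\epsilon$ with centers in $\mathcal T$. Some center $\lambda_*$ therefore has $q(\lambda_*,\epsilon)\ge(\epsilon/C)^p$. Join $\lambda_*$ to any $\lambda_0$ by $\lceil\tau_2/\epsilon\rceil$ steps of length at most $\epsilon$. The $\epsilon$-ball at one point lies in the $2\epsilon$-ball at the next. Applying (9) at every step yields
$$\liminf_n\ \inf_{\lambda_0\in\mathcal T}p^{-2}\log q(\lambda_0,\epsilon)\ge-C\epsilon .$$
The left side is nondecreasing in $\epsilon$ and nonpositive. Letting the radius on the right tend to zero shows that it equals zero for every $\epsilon>0$. This is (a). ∎

## Appendix D. Proof of Theorem 3.3

*(i) and (iv).* Let $f(x)\propto x^{-a}e^{-h/(2x)}$ be a probability density on $[\tau_1,\tau_2]$, and let $\Delta(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|$. The unordered eigenvalues have density proportional to $\Delta^{1-b}\prod_if(\lambda_i)$. For $b=1$ they are i.i.d., and the prior is thick by Section 2.3.

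Suppose $b<1$. On the ball $\|\lambda-\tau_1\mathbf 1\|_N\le\epsilon$ we have $\sum_{i<j}(\lambda_i-\lambda_j)^2\le p^2\epsilon^2$. The arithmetic–geometric mean inequality gives $\Delta\le(2\epsilon)^{\binom p2}$ there. By Jensen's inequality, the normalizing constant is at least
$$\exp\Big\{(1-b)\binom p2\iint\log|x-y|\,f(x)f(y)\,dx\,dy\Big\}.$$
The ball therefore has prior mass at most $(C\epsilon)^{(1-b)\binom p2}$, and the prior is not thick.

The uniform distribution on $\mathcal C$ is the case $a=b=h=0$. A prior as in (iv) thus gives the ball mass at most $e^{Kp^2}(C\epsilon)^{\binom p2}$. It is not thick, and Theorem 3.1 excludes (c).

*(ii).* By (F1) and (F4), there are constants $0<\kappa_1\le\tau_1$ and $\kappa_2\ge\tau_2$ such that the event $E=\{\kappa_1\le\ell_p\le\ell_1\le\kappa_2\}$ satisfies $\mathbb P_{\Sigma_0}(E^c)\le Ce^{-cn}$ uniformly on $\mathcal C$.

Under the posterior, given the eigenvectors $o_1,\dots,o_p$ of $\Sigma$, the unordered eigenvalues are independent and
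$$\lambda_j\overset d=\frac{h+n\,o_j^TSo_j}{\chi^2_{n+2a-2}},\qquad\ell_p\le o_j^TSo_j\le\ell_1.\tag{10}$$
The posterior is therefore proper, and $\mathbb E^\pi(\|\Sigma\|_N^4\mid\mathbf X_n)\le C(1+\ell_1^4)$ for large $n$. On $E$, it gives mass at most $2pe^{-cn}$ to the complement of $\mathcal C'=\mathcal C(\kappa_1/2,2\kappa_2)$.

Conditioning the posterior on $\mathcal C'$ gives the posterior of the prior truncated to $\mathcal C'$. By the Cauchy–Schwarz inequality, the distance $W$ between these two posteriors is exponentially small on $E$. The truncated prior satisfies (b), by part (i) and Theorem 3.1 applied to $\mathcal C'$. The event $E^c$ contributes at most $C\,\mathbb E_{\Sigma_0}[(1+\ell_1^2)1_{E^c}]\to0$. This proves (b), and (c) and (d) follow as in Appendix C.

*(iii).* At $\Sigma_0=\tau I_p$ the oracle posterior is a point mass. So (c) would imply that the posterior mean exists and converges to $\tau I_p$ in mean square, for both $\tau=\tau_1$ and $\tau=\tau_2$. The inverse-Wishart posterior mean is $\beta S+B$ with nonrandom $\beta$ and $B$, and
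$$\mathbb E_{\tau I_p}\|\beta S+B-\tau I_p\|_N^2=\beta^2\tau^2\frac{p+1}n+\|B-(1-\beta)\tau I_p\|_N^2 .$$
The larger of the two values is at least $\beta^2\tau_1^2/\gamma+(1-\beta)^2(\tau_2-\tau_1)^2/4$. This is bounded away from zero over all $\beta$. ∎

## Appendix E. Proof of Theorem 3.4

By (3), for laws $Q$ and $Q'$ on $\mathcal C$,
$$\sup_t\Big|\int L(t,M)\,(Q-Q')(dM)\Big|\le K\,W(Q,Q').\tag{11}$$
The maximal risk of any rule over the matrices with spectrum $\lambda_0$ is at least its average risk under $\pi_{\lambda_0}$. By invariance, (11) and (8),
$$R_L^*(\lambda_0)\ge\mathbb E_{\Sigma_0}\inf_t\int L(t,M)\,Q_\ell^{\lambda_0}(dM)\ge r_L(\lambda_0)-o(1).$$
On the other hand, (4) gives
$$\mathbb E_{\Sigma_0}L(\delta_\pi,\Sigma_0)=\mathbb E_{\Sigma_0}\int L(t(\ell),M)\,Q_\ell^{\lambda_0}(dM).$$
By (11) and (c), we may replace $Q_\ell^{\lambda_0}$ by $Q_\ell^\pi$ at a cost $o(1)$. The definition of $t(\ell)$, together with (11) and (b), then bounds the risk by $r_L(\lambda_0)+o(1)$.

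This risk depends on $\Sigma_0$ only through $\lambda_0$, so it is at least $R_L^*(\lambda_0)$. The first assertion follows. The second follows because the minimax risk over $\mathcal C^*$ is at least $\sup_{\Sigma_0\in\mathcal C^*}R_L^*(\lambda_0)$.

Now consider the untruncated priors. The Frobenius case is Theorem 3.5(i), whose proof does not use the present theorem. For Stein's loss, (10) shows that the eigenvalues of $\{\mathbb E^\pi(\Sigma^{-1}\mid\mathbf X_n)\}^{-1}$ lie between
$$\frac{h+n\ell_p}{n+2a-2}\quad\text{and}\quad\frac{h+n\ell_1}{n+2a-2}.$$
On $E$, (10) also gives $\mathbb E^\pi(\|\Sigma^{-1}\|_N^2\mid\mathbf X_n)\le C$. Truncation to $\mathcal C'$ therefore changes $\mathbb E^\pi(\Sigma^{-1}\mid\mathbf X_n)$ by $o(1)$ in $\|\cdot\|_N$, and changes the normalized loss by $o(1)$.

On $E^c$, the normalized loss is at most $C(1+\ell_1+|\log\ell_p|)$. The second moment of this bound is $O(p)$, because $\mathbb E\ell_p^{-1}\le\mathbb E\operatorname{tr}S^{-1}\le Cp$. Since $E^c$ has exponentially small probability, its contribution vanishes. The result for the truncated prior now applies. ∎

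## Appendix F. Proof of Theorem 3.5 and Corollary 4.1

For a uniform unit vector $w\in\mathbb R^k$ and a symmetric matrix $A$, we use
$$\mathbb E\,w^TAw=\operatorname{tr}(A)/k,\qquad\operatorname{Var}(w^TAw)\le2\|A\|^2/k.\tag{12}$$

**Lemma F.1.** $\sup_{\lambda\in\mathcal T}\int\|\operatorname{Dg}(M)-\bar M_\lambda\|_N^2\,Q_\lambda(dM)\to0$.

*Proof.* Fix $\eta$ and the blocks of Appendix B. Let $\Phi(V)=\operatorname{Dg}(V^T\Lambda V)$, and let $\Psi(V)$ be obtained from it by averaging the diagonal entries within each block. Both maps are $2\tau_2$-Lipschitz, and $\Psi(Vg)=\Psi(V)$ for $g\in G$.

Under $\mu_\lambda^G$, (12) gives $\mathbb E\|\Phi-\Psi\|_N^2\le C/(\eta p)$. By Lemma B.3, under $\mu_\lambda$ we have $\mathbb E\|\Phi-\Psi\|_N^2\le C\eta+o(1)$.

The value of $\Psi$ is determined by at most $C/\eta$ numbers in $[\tau_1,\tau_2]$. Its range can be partitioned into cells of diameter at most $\eta$, whose number is bounded in terms of $\eta$ only. The cells of probability below $e^{-p}$ have total probability $o(1)$. For any other cell, let $\nu$ be $\mu_\lambda$ conditioned on $\Psi$ lying in that cell. Lemma B.2 with $\epsilon=1/p$ gives
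$$\|\mathbb E_\nu\Psi-\mathbb E_{\mu_\lambda}\Psi\|_N^2\le CW^2(\nu^G,\mu_\lambda^G)\le C\eta+o(1).$$
Hence $\mathbb E\|\Psi-\mathbb E\Psi\|_N^2\le C\eta+o(1)$ under $\mu_\lambda$, and the same bound holds for $\Phi$. Since $\mathbb E\Phi=\bar M_\lambda$, letting $\eta\to0$ completes the proof. ∎

*Proof of Theorem 3.5.* The bound $r(\lambda)\le\operatorname{var}(\lambda)$ follows by centering $M$ at $p^{-1}\operatorname{tr}(\Lambda)I_p$ instead of its mean. For the lower bound, under $P_\lambda$,
$$\mathbb E\|S\Lambda-\Lambda S\|_N^2=\frac1{np}\sum_{i,j}\lambda_i\lambda_j(\lambda_i-\lambda_j)^2\ge c\operatorname{var}(\lambda).$$
With $M=U^T\Lambda U$, we also have
$$\|S\Lambda-\Lambda S\|_N^2=p^{-1}\sum_{i,j}(\ell_i-\ell_j)^2M_{ij}^2\le\ell_1^2\|M-\bar M_\lambda\|_N^2 .$$
By (F1) and (F4), $\mathbb E[\ell_1^21_{\{\ell_1>C\}}]\to0$ for a suitable $C$. The lower bound follows.

Write $\bar M=\bar M_{\lambda_0}$ and $r=r(\lambda_0)$. Taking means in an optimal coupling gives
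$$\|U^T\hat\Sigma U-\bar M\|_N\le W(Q_\ell^\pi,Q_{\lambda_0}).\tag{13}$$
Since $U^T\Sigma_0U\sim Q_{\lambda_0}$, part (i) follows from (13), (b) and Lemma F.1.

The square root of the spread of a law is a 1-Lipschitz function for $W$. So the expected posterior spread is $r+o(1)$. Adding the squared error in (i) gives (ii).

For $M\sim Q_{\lambda_0}$, Lemma F.1 gives
$$\|M-\bar M\|_N^2=\|\lambda_0\|_N^2-2p^{-1}\operatorname{tr}\{\operatorname{Dg}(M)\bar M\}+\|\bar M\|_N^2=r+o_P(1).\tag{14}$$
By (13) and (b), this applies both to $\|\Sigma_0-\hat\Sigma\|_N^2$ and to the posterior law of $\|\Sigma-\hat\Sigma\|_N^2$. This proves (iii).

For (iv) we use the two-copy argument of Diaconis and Freedman (1984). Pass to a subsequence on which $r\to r_\infty>0$. Let $\Delta$ and $\Delta'$ be the values of $\Sigma-\hat\Sigma$ for two independent posterior draws.

Note that $\mathbb E_{u,w}(\sqrt p\,u^TAw)^2=\|A\|_N^2$ for every matrix $A$. By (b) and (13), we may therefore replace $\Delta$ and $\Delta'$ by $U(M-\bar M)U^T$ and $U(M'-\bar M)U^T$, where $M$ and $M'$ are independent with law $Q_{\lambda_0}$. These matrices have bounded spectral norm.

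By sign symmetry, the entries $M_{ij}$ with $i<j$ are centered and uncorrelated. Thus $p^{-1}\sum_{i\ne j}M_{ij}M_{ij}'$ has mean zero and variance $O(1/p)$. With Lemma F.1, this gives $p^{-1}\operatorname{tr}(\Delta\Delta')\to0$ in probability. By (12) and (14), the Gram matrix of $\Delta w$ and $\Delta'w$ tends to $r_\infty I_2$ in probability. Since $\sqrt p\,u$ is a standard normal vector times $1+o_P(1)$,
$$\sqrt p\,(u^T\Delta w,\ u^T\Delta'w)\overset d\longrightarrow N_2(0,r_\infty I_2).$$

Let $F_n$ be the posterior distribution function of $\sqrt p\,u^T\Delta w$ given $(\mathbf X_n,u,w)$, and let $F$ be that of $N(0,r_\infty)$. The last display gives $\mathbb EF_n(x)\to F(x)$ and $\mathbb EF_n(x)^2\to F(x)^2$ for every $x$. Hence the quantiles of $F_n$ converge in probability to those of $F$. The same Gram matrix argument with a single matrix shows that $\sqrt p\,u^T(\Sigma_0-\hat\Sigma)w\overset d\to N(0,r_\infty)$. This proves (iv). ∎

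*Proof of Corollary 4.1.* Given the data, $U^T\Sigma^*U$ has law $Q_{\hat\lambda}$. By Proposition B.1 and Lemma A.1(iv), both $\mu_{\lambda_0}$ and $\mu_{\hat\lambda}$ are within squared distance $C(\|\hat\lambda-\lambda_0\|_N+p^{-1/2})^{1/5}$ of $\mu_{\bar\ell(\lambda_0),\lambda_0}$. By (7), $W(Q_{\hat\lambda},Q_{\lambda_0})\to0$ in probability. The claim now follows from (b). ∎
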